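# The Price of Incentive-Compatibility for an Arbitrary Bandit Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner recommends actions to a stream of myopic agents, and each recommendation must be Bayesian incentive-compatible (BIC). Mansour, Slivkins and Syrgkanis showed that any bandit algorithm can be made BIC at the cost of a prior-dependent factor in its Bayesian regret. We reduce this factor to one, for every realization of the prior and every time horizon, and determine the optimal lower-order term. Regret $R$ becomes $R+O(\sqrt R)$ in general and $R+O(\log R)$ for non-degenerate priors, and neither term can be improved. With Bernoulli rewards and a non-degenerate prior, algorithms with polylogarithmic gap-dependent regret lose only an additive constant. For smooth priors, so does the Bayes-optimal policy. The prior may be correlated across arms, and we give an explicit criterion for when all arms can be explored.

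## 1. Introduction

A recommendation platform learns which options are good only when its users try them. The users as a group gain from experiments, but each user would rather be sent to the option that looks best today. A platform that can neither pay nor compel its users must arrange its experiments so that following advice is always rational. We ask how much of a learning algorithm's performance survives this requirement.

### 1.1 Our model and scope

We use the model of Mansour, Slivkins and Syrgkanis [2015], henceforth MSS. There are $m$ arms with rewards in $[0,1]$, whose mean vector $\mu$ is drawn from a common prior $\mathcal P$. Each agent knows her round and sees only the arm recommended to her.

The main theorem of MSS turns any bandit algorithm $\mathcal A$ into a BIC algorithm, multiplying its Bayesian regret by a prior-dependent constant. For ex-post regret, that is, regret for a fixed $\mu$, they design a separate algorithm that needs independent priors. Sellke and Slivkins [2021] made the loss additive for one particular algorithm, Thompson Sampling.

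We consider an arbitrary $\mathcal A$. The *overhead* of a BIC algorithm at $(\mu,T)$ is its ex-post regret after $T$ rounds minus that of $\mathcal A$.

### 1.2 Our contributions

We use three properties of the prior, defined formally below.

- **(P1)** No proper set of arms dominates all the remaining arms.
- **(P2)** Each arm is the unique best arm with positive probability.
- **(P3)** Almost surely, the best arm is unique and its mean is below $1$.

The conditions used in the analysis of MSS imply (P1) and (P2). Every prior with a density satisfies (P3).

**Black-box reduction.** Assume (P1) and (P2). Let $R$ be the regret of $\mathcal A$ at $(\mu,T)$, and let $\Delta$ be the gap of $\mu$. We bound the overhead for all $\mu$ and $T$ as follows, where $c_{\mathcal P}$ depends only on the prior.

| Further assumptions | Algorithm $\mathcal A$ | Overhead |
|---|---|---|
| none | arbitrary | $c_{\mathcal P}\min\{\sqrt{1+R},\ \ln(2+R)/\Delta\}$ |
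| (P3) | arbitrary | $c_{\mathcal P}\ln(2+R)$ |
| two arms | arbitrary | $c_{\mathcal P}$ |
| (P3), Bernoulli rewards | regret at most $a(\ln(2T)/\Delta)^b$ | $c_{\mathcal P,a,b}$ |

One consequence is a BIC algorithm that attains both the minimax rate $\sqrt{mT}$ and the exact Lai–Robbins constant. Another concerns smooth priors with Bernoulli rewards: the optimal BIC welfare is within a constant of the first-best welfare, uniformly in $T$. For correlated priors with density between $1/\kappa$ and $\kappa$, this constant is polynomial in $m$ and $\kappa$.

**Lower bounds.** One would hope for constant overhead for every algorithm. This is false already with three arms. The terms $\sqrt R$ and $\ln R$ in the first two rows are necessary for every BIC algorithm, black-box or not.

**The assumptions.** Property (P1) suffices for exploring all arms, and for a constant-factor reduction in Bayesian regret. For Bernoulli rewards with means in $(0,1)$, it is also necessary for exploring all arms. Without (P2), an arbitrarily large factor in ex-post regret can be unavoidable.

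### 1.3 Our techniques

MSS hide every step of $\mathcal A$ among many rounds of exploitation, which causes the multiplicative loss. Under (P2), a round is BIC as soon as its expected regret is below a fixed constant. So we hide only the requests for arms that are suboptimal by a constant margin, and there are $O(R)$ of those. The rounds that hide them form a second bandit problem, with horizon $O(R)$ rather than $T$. Its regret is the overhead.

We also store every extra sample and hand it to $\mathcal A$ on request. A good algorithm must request logarithmically many samples of each arm, so it eventually uses almost all the stored samples of suboptimal arms. This gives constant overhead.

## 2. Related work

**Incentivized exploration.** The subject originates with Kremer et al. [2014] and Che and Hörner [2018]. We take the two-stage design, and the hiding of one action in a random position of a phase, from MSS. Mansour et al. [2016] give an algorithm that explores all explorable actions when the state space is finite, without an explicit condition on the prior.

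**Comparison to Sellke and Slivkins [2021].** For independent priors, they prove that Thompson Sampling is BIC after a warm start. They also characterize the explorable arms and the time needed to sample them. Hu et al. [2022], Sellke [2023] and Schiffer and Sellke [2025] treat combinatorial and linear models. Kalvit et al. [2024] allow general correlated priors given exogenous warm-up data, and also analyze UCB and greedy algorithms.

These incentive guarantees concern specific algorithms, whereas ours preserve the ex-post regret of any algorithm. Our Theorem 4.1 extends the explorability criterion of Sellke and Slivkins to correlated priors. Proposition 4.3 adapts their exponential exploration technique, and Theorem 7.2 uses a form of their padding idea.

**Regret and incentives.** Ramalingam et al. [2026] derive approximate incentive-compatibility from regret bounds when agents are uncertain about their arrival times. Our Lemma 3.1 is in a similar spirit, but gives exact BIC in a known round. Liu et al. [2024] study per-round regret guarantees without incentives.

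**Multi-armed bandits.** Feeding stored samples to a black box is the queue method of Joulani et al. [2013] and Mandel et al. [2015]. Our index is a variant of MOSS [Audibert and Bubeck, 2009].

## 3. Model and preliminaries

There are $m\ge2$ arms, and $\mu\in[0,1]^m$ is drawn from the prior. Arm $i$ has reward distribution $\mathcal D_i(\mu_i)$ on $[0,1]$, with mean $\mu_i$. The families $\mathcal D_i(\cdot)$ are known and count as part of $\mathcal P$.

We draw the rewards in advance as a *tape* $(Y_{i,n})$, whose entries are independent given $\mu$. The $n$-th pull of arm $i$ returns $Y_{i,n}$. Let $\bar Y_{i,n}$ be the average of the first $n$ entries in row $i$. Conditioning on $\mu$ is denoted by $\mathbb E_\mu$ and $\Pr_\mu$.

**Incentive-compatibility.** Let $I_t$ be the arm recommended in round $t$, assuming that earlier agents complied. An algorithm is BIC if
$$\mathbb E\big[(\mu_i-\mu_j)\mathbf 1\{I_t=i\}\big]\ge0\qquad\text{for all }i,j,t. \tag{1}$$
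Suppose a signal is sent with probability $f$, a function of the planner's data. A *best response* to it is an arm maximizing $\mathbb E[f\mu_i]$. A round is BIC if the planner draws one of several signals and recommends a best response to it.

**Regret.** Let $\mu^*=\max_i\mu_i$ and $\Delta_i=\mu^*-\mu_i$. The gap $\Delta$ is the smallest positive $\Delta_i$, or $1$ if there is none. Let $N_i(T)$ count the pulls of arm $i$ in $T$ rounds. Ex-post and Bayesian regret are
$$R_\mu(T)=\sum_i\Delta_i\,\mathbb E_\mu N_i(T),\qquad R_{\mathcal P}(T)=\mathbb E\,R_\mu(T).$$
An algorithm designed for a fixed horizon is continued arbitrarily after it.

Property (P2) says that the following quantity is positive:
$$g=\min_i\ \mathbb E\Big[\mu^*-\max_{j\ne i}\mu_j\Big].$$

**Lemma 3.1.** *For any random arm $I$ and any $i\ne j$,*
$$\mathbb E\big[(\mu_i-\mu_j)\mathbf 1\{I=i\}\big]\ge g-\mathbb E\Delta_I .$$

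*Proof.* Let $I'=j$ if $I=i$, and $I'=I$ otherwise. The left side equals $\mathbb E\Delta_{I'}-\mathbb E\Delta_I$. Since $I'$ never equals $i$, we have $\mathbb E\Delta_{I'}\ge g$. ∎

**Two standard inequalities.** The maximal form of Hoeffding's inequality states that, for $x>0$,
$$\Pr\nolimits_\mu\big[\exists n\ge k:\ \bar Y_{i,n}\ge\mu_i+x\big]\le e^{-2kx^2}, \tag{2}$$
and likewise for downward deviations.

Next, let $Z\in[0,1]$ be determined by the first $T$ rounds of an algorithm. For any instances $\mu,\nu$, Garivier et al. [2019] show that
$$\sum_i\mathbb E_\mu[N_i(T)]\,\mathrm{KL}\big(\mathcal D_i(\mu_i),\mathcal D_i(\nu_i)\big)\ \ge\ \mathbb E_\mu[Z]\,\ln\frac1{\mathbb E_\nu Z}-\ln2. \tag{3}$$

## 4. Basic technique: sampling every arm

### 4.1 Restricting the prior

Let $S$ be a nonempty proper subset of the arms, and write $\mu_S=(\mu_j)_{j\in S}$. An arm $i\notin S$ is *dominated by $S$* if some distribution $q$ on $S$ satisfies
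$$\mathbb E[\mu_i\mid\mu_S]\le\sum_{j\in S}q_j\mu_j\quad\text{almost surely,}$$
with strict inequality on an event of positive probability. Call $S$ a *trap* if it dominates every arm outside it. Property (P1) says that there is no trap.

**Theorem 4.1.**

*(a) Assume (P1). For every $k$ there are a number $T_0$ and a BIC algorithm that pulls each arm at least $k$ times in $T_0$ rounds, whatever the rewards.*

*(b) Suppose rewards are Bernoulli and $\mu\in(0,1)^m$ almost surely. If $S$ is a trap, then every BIC algorithm almost surely recommends only arms in $S$.*

### 4.2 Algorithm and analysis

An *$S$-statistic* is a bounded measurable function of finitely many tape entries from the rows in $S$.

**Lemma 4.2.** *If $i\notin S$ is not dominated by $S$, then some $S$-statistic $f$ with $\inf f>0$ satisfies $\mathbb E[f(\mu_i-\mu_j)]\ge0$ for all $j\in S$.*

*Proof.* Put $X=(\mathbb E[\mu_i\mid\mu_S]-\mu_j)_{j\in S}$. The rows in $S$ depend on $\mu$ only through $\mu_S$. Hence $\mathbb E[f(\mu_i-\mu_j)]=\mathbb E[fX_j]$ for each $S$-statistic $f$.

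Let $V$ be the linear space of all vectors $\mathbb E[fX]$, and let $C\subseteq V$ be the convex cone of those with $\inf f>0$. The set $C$ is open in $V$, since we may perturb $f$ by small multiples of statistics that yield a basis of $V$.

Suppose $C$ misses the nonnegative orthant. A polyhedron and a relatively open convex set disjoint from it can be separated by a hyperplane that does not contain the latter set [Rockafellar, 1970, Theorem 20.2]. Both of our sets are cones. So there is a distribution $q$ on $S$ with $q\cdot v\le0$ on $C$, strictly for some $v\in C$.

Apply this to $f=\mathbf 1_E+\eta$ and let $\eta\downarrow0$. It follows that $q\cdot X$ has nonpositive conditional expectation given the first $n$ entries of the rows in $S$, for every $n$. The full rows determine $\mu_S$ almost surely, so martingale convergence gives $q\cdot X\le0$ almost surely. By strictness, $q\cdot X$ is not almost surely zero. Thus $i$ is dominated, a contradiction. ∎

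*Proof of Theorem 4.1.* (a) Call $S$ *reached* if some BIC algorithm surely pulls each arm of $S$ within a fixed number of rounds. Running $n$ copies in succession, each ignoring the others, is BIC and reveals the first $n$ entries of each row in $S$. An arm with the largest prior mean forms a reached set. It therefore suffices to enlarge any proper reached set $S$.

By (P1), Lemma 4.2 applies to some $i\notin S$. Rescale $f$ so that $1/L\le f\le1$ for an integer $L\ge2$, and collect the entries that determine $f$.

In the next $L$ rounds, send the signal "yes" in one uniformly random round. In each other round, send "yes" with probability $(Lf-1)/(L-1)$ and "no" otherwise. Always recommend a best response. In any fixed round, "yes" has probability $f$, so its best response can be chosen to be a fixed arm outside $S$. This arm is surely pulled.

(b) Suppose only arms in $S$ are used before round $t$, and fix $i\notin S$. On $(0,1)^m$, the probability $f=\Pr_\mu[I_t=i]$ is a nonnegative combination of likelihoods of histories that use only $S$. Thus $f$ depends only on $\mu_S$, and it is either identically zero or everywhere positive. In the second case, domination gives $\mathbb E[f(\mu_i-\sum_jq_j\mu_j)]<0$, contradicting (1). Induction on $t$ completes the proof. ∎

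### 4.3 Example: correlated priors with bounded density

**Proposition 4.3.** *Suppose rewards are Bernoulli and $\mu$ has a density on $[0,1]^m$ with values in $[1/\kappa,\kappa]$. Then $g\ge1/(\kappa m(m+1))$, and one can take $T_0=\mathrm{poly}(m,\kappa,k)$.*

*Proof.* Under the uniform prior, the two largest means differ by $1/(m+1)$ in expectation, and each arm contributes equally. This gives the bound on $g$.

Let $n=\lceil4\kappa^2\rceil$. Increase $k$ so that $k\ge n$ and the arm $\hat a$ maximizing $\bar Y_{i,k}$ has $\mathbb E\Delta_{\hat a}\le g/2$. By (2), a polynomial $k$ suffices. A *coin event* is an event determined by the planner's private randomness.

*Sampling with small probability.* We maintain a set $S$ and a coin event $E$ on which each arm of $S$ has $k$ samples. Initially $S$ consists of an arm with the largest prior mean, pulled $k$ times, and $\Pr[E]=1$.

Let $G$ be the event that the first $n$ entries of every row in $S$ are zero, and put $z=(n+1)^{-|S|}$. Integration gives, for $i\notin S$ and $j\in S$,
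$$\mathbb E[\mu_i\mathbf 1_G]\ge\frac z{2\kappa},\qquad \mathbb E[\mu_j\mathbf 1_G]\le\frac{\kappa z}{n+2}\le\frac z{4\kappa}.$$
Choose a coin event $E'\subseteq E$ of probability $\Pr[E]\,z/(4\kappa)$, and let $F=(E\cap G)\cup E'$. The planner observes $F$, and
$$\mathbb E[(\mu_i-\mu_j)\mathbf 1_F]\ge\Pr[E]\,z/(4\kappa)-\Pr[E']=0.$$
So some best response to $F$ lies outside $S$. For $k$ rounds, recommend this arm on $F$ and a best response to $F^c$ otherwise. Add the arm to $S$ and replace $E$ by $E'$. After $mk$ rounds in total, $S$ contains all arms and $\ln(1/\Pr[E])=O(m^2\ln 2\kappa)$.

*Amplification.* Let $p=\Pr[E]$, and choose a coin event $E'$ disjoint from $E$, of probability $\min(pg/2,1-p)$. For $mk$ rounds, recommend $\hat a$ on $E$, cycle through all arms on $E'$, and otherwise recommend an arm with the largest prior mean.

For $i\ne j$, these three cases contribute at least $pg/2$, $-pg/2$ and $0$ to (1), the first by Lemma 3.1. So these rounds are BIC. Replace $E$ by $E\cup E'$. After $O(g^{-1}m^2\ln2\kappa)$ repetitions, $\Pr[E]=1$. ∎

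## 5. Black-box reduction from any algorithm

Assume (P1) and (P2) throughout this section. For $\tau>0$, let $\mathcal K_\tau$ be the set of vectors whose largest coordinate is at most $1-\tau$ and exceeds every other coordinate by at least $\tau$. The reduction has two versions.

- The *basic* version uses $\varepsilon=g/8$.
- The *guarded* version requires (P3). It fixes $\tau>0$ with $\Pr[\mu\notin\mathcal K_{3\tau}]\le g/8$, and uses $\varepsilon=\min(g/8,\tau/2)$.

Write $\ln_+=\max(\ln,0)$, and set
$$L=\Big\lceil\frac m\varepsilon\Big\rceil,\qquad s_0=\Big\lceil\frac{2m}{\varepsilon^2}\Big\rceil,\qquad k_s=\Big\lceil\frac{2\ln s}{\varepsilon^2}\Big\rceil,\qquad w(s,n)=\sqrt{\frac{2\ln_+(s/n)}n}.$$

Let $M_i$ be the current number of actual pulls of arm $i$, and let $\hat\mu_i=\bar Y_{i,M_i}$. Arm $j$ is *suspect* if $\hat\mu_j<\max_i\hat\mu_i-3\varepsilon$. In the guarded version, being suspect also requires $\hat\mu\in\mathcal K_{2\tau}$.

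> **Algorithm $\mathcal A^{\rm IC}$.**
>
> *Sampling stage.* Collect $k_{s_0}$ samples of each arm in $T_0$ BIC rounds, as in Section 4. Set $s=s_0$.
>
> *Simulation stage.* Repeat the following step. Ask $\mathcal A$ for its next arm $j$, and say this is its $n$-th request for $j$.
>
> 1. If $M_j\ge n$, use no round.
> 2. Otherwise, if $j$ is not suspect, recommend $j$ to the next agent.
> 3. Otherwise run *phase $s$*. Let $J=\{j\}\cup\{i:M_i<k_{s+1}\}$, and let the *leader* be an arm maximizing $\hat\mu_i+w(s,M_i)$. List each arm of $J$ once, and append $L-|J|$ copies of the leader. Recommend this list to the next $L$ agents in uniformly random order. Increase $s$ by one.
>
> In all three cases, return $Y_{j,n}$ to $\mathcal A$.

The algorithm $\mathcal A$ sees exactly what it would see if run alone on the tape. The simulation stage uses the prior only through $\varepsilon$ and $\tau$.

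**Incentive-compatibility guarantees.**

**Theorem 5.1 (BIC).** *Both versions of $\mathcal A^{\rm IC}$ are BIC, for every $\mathcal A$.*

**Performance guarantees.** Write $R_\mu(T)$ and $R^{\rm IC}_\mu(T)$ for the regret of $\mathcal A$ and of $\mathcal A^{\rm IC}$.

**Theorem 5.2 (Performance).** *There is $c_{\mathcal P}=O(T_0)+\mathrm{poly}(m/\varepsilon)$ such that the following hold for all $\mathcal A$, all $\mu\in[0,1]^m$ and all $T$, with $R=R_\mu(T)$.*

*(a) The basic version satisfies*
$$R^{\rm IC}_\mu(T)\le R+c_{\mathcal P}\min\Big\{\sqrt{1+R},\ \frac{\ln(2+R)}\Delta\Big\}.$$

*(b) The guarded version satisfies $R^{\rm IC}_\mu(T)\le R+c_{\mathcal P}\ln(2+R)$.*

*(c) If $m=2$, the basic version satisfies $R^{\rm IC}_\mu(T)\le R+c_{\mathcal P}$.*

By Jensen's inequality, the bounds that do not involve $\Delta$ also hold for Bayesian regret.

Call a prior *smooth* if, given the other means, each $\mu_i$ has a density between $\lambda(\cdot)$ and a fixed constant, where $\lambda$ is a fixed positive continuous function on $(0,1)$. Examples are independent Beta priors with parameters at least $1$, and nondegenerate correlated Gaussians truncated to the cube. Smooth priors satisfy (P1)–(P3) by Lemma 7.1.

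**Theorem 5.3 (Constant overhead).** *Assume (P3) and Bernoulli rewards, and use the guarded version. Fix any $T$.*

*(a) If $R_\mu(T)\le a(\ln(2T)/\Delta)^b$ for all $\mu$, where $a,b>0$, then $R^{\rm IC}_\mu(T)\le R_\mu(T)+c_{\mathcal P,a,b}$ for all $\mu$.*

*(b) If the prior is smooth and $\mathcal A$ is Bayes-optimal for horizon $T$, then $R^{\rm IC}_{\mathcal P}(T)\le R_{\mathcal P}(T)+c_{\mathcal P}$. For the priors of Proposition 4.3, $c_{\mathcal P}=\mathrm{poly}(m,\kappa)$.*

*The constants do not depend on $T$.*

**Corollary 5.4.** *Under (P1) and (P2), one BIC algorithm has regret at most $c_{\mathcal P}+O(\sqrt{mT})$ for all $\mu$ and $T$, with an absolute implied constant. For Bernoulli rewards and $\mu^*<1$, its regret is also at most*
$$(1+o(1))\sum_{i:\Delta_i>0}\frac{\Delta_i\ln T}{\mathrm{kl}(\mu_i,\mu^*)},$$
*where $\mathrm{kl}$ is the Bernoulli relative entropy.*

*Proof.* The anytime version of KL-UCB-Switch has regret at most $m+44\sqrt{mT}$ and satisfies the displayed bound [Garivier et al., 2022]. Apply Theorem 5.2(a). ∎

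**Remark 5.5.** Let $T^*$ be the first round in which some BIC algorithm has $\mathbb E\Delta_{I_t}\le g/2$. Run that algorithm, then keep repeating its round-$T^*$ recommendation, except in one random round out of every $\lceil2/g\rceil$, which is used for sampling. Lemma 3.1 gives $T_0\le T^*+mk_{s_0}\lceil2/g\rceil$.

Conversely, every BIC algorithm has $R_{\mathcal P}(T^*)\ge(T^*-1)g/2$, while $O(\sqrt{mT^*})$ is achievable without incentives. So the cost of this sampling stage is unavoidable, up to terms and factors polynomial in $m/\varepsilon$.

### 5.1 Proof of Theorem 5.1

For $s\ge s_0$ we have $k_{s+1}\le k_s+1$. By induction, $M_i\ge k_s$ for all $i$ at the start of each step. Hence $w(s,M_i)\le\varepsilon$.

Let $\mathcal E_s$ be the event that $|\bar Y_{i,n}-\mu_i|\le\varepsilon$ for all $i$ and all $n\ge k_s$. By (2),
$$\sum_{s\ge s_0}\Pr\nolimits_\mu[\mathcal E_s^c]\le\sum_{s\ge s_0}2ms^{-4}\le\varepsilon. \tag{4}$$

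Fix a round $t>T_0$. Whether a phase covers round $t$ is decided before that phase's random order is drawn. So round $t$ holds one of the $J$-entries of a phase with probability at most $m/L\le\varepsilon$. Otherwise $I_t$ is a leader or a non-suspect arm.

On $\mathcal E_{s_0}$, a leader $i$ has $\Delta_i\le3\varepsilon$. In the basic version, a non-suspect arm $j$ has $\Delta_j\le5\varepsilon$ on this event. The same holds in the guarded version if $\mu\in\mathcal K_{3\tau}$, since then $\hat\mu\in\mathcal K_{2\tau}$. In both versions,
$$\mathbb E\Delta_{I_t}\le\varepsilon+\varepsilon+5\varepsilon+g/8\le g.$$
Lemma 3.1 completes the proof. ∎

### 5.2 Proof of Theorem 5.2

Fix $\mu$ and $T$. Let $N_i$ be the number of requests for arm $i$ among the first $T$ requests of $\mathcal A$ on the tape, so that $R=\sum_i\Delta_i\mathbb E_\mu N_i$. Each answered request uses a distinct actual sample. Hence every request that triggers a round $t\le T$ is among the first $T$ requests.

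**The number of phases.** Let $\sigma$ be $s_0$ plus the number of phases begun by round $T$. Call phase $s$ *clean* if $\mathcal E_s$ holds. By (4), the expected number of unclean phases is at most $1$. Each clean phase is triggered by its own request for an arm $j$ with $\Delta_j>\varepsilon$. Thus
$$\bar\sigma:=\mathbb E_\mu\sigma\le s_0+1+R/\varepsilon. \tag{5}$$

**Decomposing the regret.** Consider a step, begun by round $T$, that pulls arm $i$ in case 2 or as a $J$-entry. It starts with $M_i<\max(N_i,k_\sigma)$, makes one such pull, and increases $M_i$. So there are at most $\max(N_i,k_\sigma)$ such pulls. Let $\Lambda$ be the expected regret from the appended copies of leaders. Then
$$R^{\rm IC}_\mu(T)\le R+T_0+\Lambda+\sum_i\Delta_i\,\mathbb E_\mu(k_\sigma-N_i)_+ . \tag{6}$$
By Jensen's inequality, the last sum is $O(m\varepsilon^{-2}\ln\bar\sigma)$.

**Part (a).** Fix a best arm $i^*$ and a suboptimal arm $i$, and put $x=\Delta_i/3$. If $i$ leads phase $s$, with $M_i=n$ at its start, then one of the following holds:

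(i) $\bar Y_{i^*,n'}+w(s,n')\le\mu^*-x$ for some $n'\ge1$;

(ii) $\bar Y_{i,n}\ge\mu_i+x$;

(iii) $w(s,n)\ge x$.

For $2^{r-1}\le n'<2^r$ we have $w(s,n')\ge w(s,2^r)$. Applying (2) to each such range, the probability of (i) is at most
$$\sum_{r\ge1}\exp\big(-2^rx^2-2^rw(s,2^r)^2\big)\le\frac1{(sx^2)^2}\sum_{r\ge1}(2^rx^2)^2e^{-2^rx^2}=O\big((sx^2)^{-2}\big).$$
Use the trivial bound $1$ for $s\le x^{-2}$ and sum over $s$. Thus (i) accounts for $O(x^{-2})$ phases in expectation.

Different phases led by $i$ have different values of $n$, because $L>m$. So (ii) accounts for at most $\sum_{n\ge1}e^{-2nx^2}=O(x^{-2})$ phases in expectation.

Condition (iii) implies $n\le2x^{-2}\ln_+(\sigma/n)$, and therefore $n\le2x^{-2}\ln(e+\sigma x^2)$.

By Jensen's inequality, arm $i$ leads $O(\Delta_i^{-2}\ln(e+\bar\sigma\Delta_i^2))$ phases in expectation. It also leads at most $\bar\sigma$ in expectation. The function $\min\{y,\ln(e+y^2)/y\}$ is bounded for $y>0$, so
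$$\Lambda\le O(L)\sum_{i:\Delta_i>0}\min\Big\{\Delta_i\bar\sigma,\ \frac{\ln(e+\bar\sigma\Delta_i^2)}{\Delta_i}\Big\}\le O(Lm)\min\Big\{\sqrt{\bar\sigma},\ \frac{\ln\bar\sigma}\Delta\Big\}.$$
Combine this with (5) and (6).

**Part (b).** At the start of a clean phase, $\hat\mu\in\mathcal K_{2\tau}$ and $\|\hat\mu-\mu\|_\infty\le\tau/2$. Hence $\mu\in\mathcal K_\tau$, and the two vectors have the same best arm. This arm is the leader, since $w(s,M_i)\le\varepsilon<2\tau$. Only unclean phases contribute to $\Lambda$, so $\Lambda\le L$. Apply (5) and (6).

**Part (c).** In a clean phase, the arm that was not requested is both the leader and the best arm. So the only regret in that phase comes from the single requested pull. Therefore $R^{\rm IC}_\mu(T)\le R+T_0+L$. ∎

### 5.3 Proof of Theorem 5.3

Since $\Lambda\le L$, it remains to bound the last sum in (6). If $\mu\notin\mathcal K_\tau$, then no phase is clean. In that case $\bar\sigma\le s_0+1$, and the sum is $\mathrm{poly}(m/\varepsilon)$.

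Now let $\mu\in\mathcal K_\tau$, and fix a suboptimal arm $i$. Obtain $\nu$ from $\mu$ by changing $\mu_i$ to any $x$ in the interval $Q=[1-\tau/2,\,1-\tau/4]$. Under $\nu$, arm $i$ is best by a margin of at least $\tau/2$. Put
$$\gamma=\frac{\varepsilon^2}{4\ln(4/\tau)},\qquad \ell=\Big\lfloor\frac{\ln T}{2\ln(4/\tau)}\Big\rfloor=\big\lfloor2\varepsilon^{-2}\gamma\ln T\big\rfloor .$$

The event $\{N_i\le\ell\}$ depends on row $i$ only through its first $\ell$ entries. Under $\nu$, both values of such an entry have probability at least $\tau/4$. Also, $R_\nu(T)\ge\frac\tau2(T-\ell)\Pr_\nu[N_i\le\ell]$ and $\ell\le T/2$. Hence
$$\Pr\nolimits_\mu[N_i\le\ell]\le(4/\tau)^\ell\,\Pr\nolimits_\nu[N_i\le\ell]\le\frac{4R_\nu(T)}{\tau\sqrt T}.$$
Moreover,
$$k_\sigma-\ell\le2+2\varepsilon^{-2}\ln(\sigma T^{-\gamma})\le2+2\varepsilon^{-2}\sigma T^{-\gamma}.$$
We have $(k_\sigma-N_i)_+\le(k_\sigma-\ell)_++\ell\,\mathbf 1\{N_i\le\ell\}$, and $\ell/\sqrt T=O(T^{-\gamma})$. Together with (5), this gives
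$$\mathbb E_\mu(k_\sigma-N_i)_+\le\mathrm{poly}(m/\varepsilon)\Big(1+\frac{R_\mu(T)+R_\nu(T)}{T^\gamma}\Big). \tag{7}$$

**Part (a).** Both $\mu$ and $\nu$ have gap at least $\tau/2$, and $T^{-\gamma}\ln^b(2T)$ is bounded. So (7) is bounded uniformly in $\mu$ and $T$.

**Part (b).** Let $\kappa'$ be the upper bound on the conditional densities. Then $\Delta_i$ has density at most $\kappa'$ on $(0,1]$. The algorithm UCB1 pulls a suboptimal arm $i$ at most $8\Delta_i^{-2}\ln T+5$ times in expectation [Auer et al., 2002]. The Bayes-optimal algorithm does at least as well, so
$$R_{\mathcal P}(T)\le m\kappa'\int_0^1\min\{Ty,\ 8y^{-1}\ln T+5\}\,dy=O(m\kappa'\ln^2 2T).$$
If $\mu$ is drawn from the prior and $x$ is uniform on $Q$, smoothness gives
$$\mathbb E\,R_\nu(T)\le\frac{4\,R_{\mathcal P}(T)}{\tau\min_Q\lambda}.$$
Averaging (7) therefore gives a bound independent of $T$.

For the priors of Proposition 4.3, the conditional densities lie in $[\kappa^{-2},\kappa^2]$. Also $\Pr[\mu\notin\mathcal K_y]\le2\kappa my$, so we may take $\tau=g/(48\kappa m)$. All quantities above, including $T_0$ and $\sup_TT^{-\gamma}\ln^22T=O(\gamma^{-2})$, are then polynomial in $m$ and $\kappa$. ∎

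## 6. Lower bounds

**Theorem 6.1.** *In each case below, there are a prior on three arms and a constant $c>0$ with the following property. For every large $r$ there is an algorithm $\mathcal A$ such that, for every BIC algorithm $\mathcal B$, some pair $(\mu,T)$ satisfies*
$$R^{\mathcal A}_\mu(T)\le r\qquad\text{and}\qquad R^{\mathcal B}_\mu(T)\ge R^{\mathcal A}_\mu(T)+c\,\varphi(r).$$

*(a) The prior satisfies (P1) and (P2), and $\varphi(r)=\sqrt r$.*

*(b) The prior satisfies (P1)–(P3), and $\varphi(r)=\ln r$.*

*(c) The prior satisfies (P1)–(P3), all rewards are Bernoulli, and $\varphi(r)=\ln r$.*

*In (a) and (b), the horizon $T$ depends only on $r$, so $\mathcal B$ may know it. In (c), it is one of two values that depend only on $r$.*

In each construction, $\mathcal A$ pulls arm 3 for a long stretch and learns from it which arm is best. We show that $\mathcal B$ cannot save on these pulls. Incentives force it to interleave them with pulls of arms 1 and 2, before it knows which of the two is better.

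Given $\alpha$ with $\alpha_1=\max_i\alpha_i=1/2$, let the means be independent, with $\mu_i=\alpha_i$ with probability $0.99$ and $\mu_i$ uniform on $[0,1]$ otherwise. This prior satisfies (P1) and (P2) by Lemma 7.1. It satisfies (P3) if the $\alpha_i$ are distinct.

Summing (1) over $i$ with $j=1$ gives $\mathbb E[\mu_{I_t}-\mu_1]\ge0$. Since $\Pr[\mu=\alpha]\ge0.97$, every BIC algorithm satisfies
$$\mathbb E_\alpha\Delta_{I_t}\le1/32\qquad\text{for all }t. \tag{8}$$

Below, $n$ is large, and $h$ is the maximum of $1$ and the overheads of $\mathcal B$ at the listed pairs $(\mu,T)$. The counts $N_i$ refer to $\mathcal B$.

### 6.1 Proof of Theorem 6.1(a) and (b)

Arms 1 and 2 are Bernoulli. When arm 3 has mean $p^2$, it pays $p$ with probability $p$, and $0$ otherwise.

For (a), take $\delta=n^{-1/2}$ and $\alpha=(\frac12,\frac12,0)$. For (b), take $\delta=\frac18$ and $\alpha=(\frac12,\frac12-\delta,0)$. Let $p_u=1/(n+u)$ and $T=3^{n^3}$, and consider the instances
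$$\mu^{(1)}=(\tfrac12,\tfrac12-\delta,p_1^2),\qquad\mu^{(2)}=(\tfrac12,\tfrac12+\delta,p_2^2),\qquad\mu^{(3)}=(\tfrac34,\tfrac12+\delta,p_3^2).$$
Write $\mathbb E_u$ and $\Pr_u$ for instance $\mu^{(u)}$.

Algorithm $\mathcal A$ pulls arm 3 until it sees a nonzero reward. From then on it plays arm 2 if this reward was $p_2$, and arm 1 otherwise. Its regret on $\mu^{(u)}$ is at most $\Delta_3/p_u\le n$. We may assume $h\le\sqrt n$, so $\mathcal B$ has regret at most $2n$ on all three instances.

**Algorithm $\mathcal B$ cannot save on arm 3.** Fix $u\in\{1,2\}$. Arm $u$ is best in $\mu^{(u)}$. In $\mu^{(u+1)}$ it has the same mean, but is suboptimal by at least $\delta$.

Let $F$ be the event that, in $T$ rounds, arms other than $u$ are pulled at most $n^3$ times and arm 3 pays only zeros. On $F$, each such pull contributes a factor of at most $2$ to the likelihood ratio of $\mu^{(u)}$ to $\mu^{(u+1)}$. Thus
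$$\Pr\nolimits_u[F]\le2^{n^3}\Pr\nolimits_{u+1}[F]\le2^{n^3}\frac{2n}{\delta(T-n^3)}\le\frac1n.$$
By Markov's inequality, more than $n^3$ such pulls occur under $\mu^{(u)}$ with probability at most $2n/(\delta n^3)\le1/n$.

So arm 3 pays a nonzero reward with probability at least $1-2/n$. The expected number of such rewards is $p_u\mathbb E_uN_3(T)$, whence $\mathbb E_uN_3(T)\ge1/p_u-3$. Comparing with the regret of $\mathcal A$ gives
$$\delta\,\mathbb E_1N_2(T)\le h+3,\qquad\delta\,\mathbb E_2N_1(T)\le h+3. \tag{9}$$

**Part (a).** By (8), some $i\in\{1,2\}$ has $\mathbb E_\alpha N_i(n)\ge n/3$. For every arm, the divergence from $\alpha$ to $\mu^{(3-i)}$ is $O(1/n)$. Applying (3) with horizon $n$ and $Z=N_i(n)/n$ gives $\mathbb E_{3-i}N_i(n)=\Omega(n)$. By (9), $h=\Omega(\sqrt n)$.

**Part (b).** Over $n$ rounds, the likelihood ratio of $\alpha$ to $\mu^{(1)}$ is at most $(1-p_1)^{-n}\le e$. So (9) gives $\mathbb E_\alpha N_2(n)=O(h)$.

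Let $Z=N_1(n)/n$. Then $\mathbb E_\alpha Z\ge3/4$ by (8), and $\mathbb E_2Z=O(h/n)$ by (9). Applying (3) to $\alpha$ and $\mu^{(2)}$ gives $\frac34\ln(n/h)\le O(h)$. Hence $h=\Omega(\ln n)$.

In both parts, take $n=\lfloor r\rfloor$. ∎

### 6.2 Proof of Theorem 6.1(c)

We replace the revealing reward by a one-sided version of Wald's sequential test. Let $\delta=n^{-1/2}$, $p_1=\frac14+\delta$, $p_2=\frac14$, $b_1=n^2$ and $b_2=n^4$. Put $T_u=\lceil((1-p_u)/p_u)^{b_u}\rceil$. We consider
$$\beta=(\tfrac12,0.6,p_1),\quad\beta'=(\tfrac12,0.6,1-p_1)\qquad\text{at horizon }T_1,$$
$$\alpha=(\tfrac12,0,p_2),\quad\alpha'=(\tfrac12,0,1-p_2)\qquad\text{at horizon }T_2.$$

Algorithm $\mathcal A$ runs stages $u=1,2$. In stage $u$ it pulls arm 3 until the total number of zeros from this arm exceeds the number of ones by $b_u$. Then, if $\bar Y_{3,b_u}>\frac14+\frac\delta2$, it *probes*: it pulls arm 2 up to $n^4$ times, and stays there forever upon seeing a one. After both stages it plays arm 1 forever.

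**The regret of $\mathcal A$.** If arm 3 has mean $p<1/2$, an excess of $b$ zeros is reached after $b/(1-2p)$ pulls in expectation. If it has mean $1-p$, this excess is ever reached with probability $(p/(1-p))^b$. Hence
$$R^{\mathcal A}_{\beta'}(T_1)\le2,\qquad R^{\mathcal A}_{\alpha'}(T_2)\le2n^43^{-b_1}+1=O(1).$$

By (2), a probe at stage $u$ has probability at most $e^{-b_u/(2n)}$ under $\alpha$. Under $\beta$, stage $u$ ends without settling on arm 2 with probability at most $e^{-b_u/(2n)}+0.4^{n^4}$. The pulls of arm 3 in stage 2 cost $O(n^4)$ in expectation, given that this stage is entered. Reaching the final use of arm 1 costs at most $T_1\le3^{n^2}$. Therefore, for $(\mu,u)\in\{(\beta,1),(\alpha,2)\}$,
$$R^{\mathcal A}_\mu(T_u)\le\frac{\Delta_3\,b_u}{1-2p_u}+O(1). \tag{10}$$
All four regrets are at most $n^4$.

**The regret of $\mathcal B$.** We may assume $h\le\ln n$. For either pair $(\mu,u)$ above, let $Z=1-N_3(T_u)/T_u$. Arm 3 is suboptimal by a constant in $\mu$ and best by a constant in $\mu'$. So $\mathbb E_\mu Z\ge1-O(n^4/T_u)$ and $\mathbb E_{\mu'}Z=O(h/T_u)$. By (3),
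$$\mathbb E_\mu[N_3(T_u)]\,(1-2p_u)\ln\frac{1-p_u}{p_u}\ge\ln T_u-O(h).$$
Thus $\mathbb E_\mu N_3(T_u)\ge b_u/(1-2p_u)-O(h)$. Comparing with (10) gives $\mathbb E_\alpha N_2(T_2)=O(h)$ and $\mathbb E_\beta N_1(T_1)=O(h)$.

Finally, apply (3) to $\alpha$ and $\beta$ with horizon $n$ and $Z=N_1(n)/n$. The left side is $O(h)+O(n\delta^2)=O(h)$. We have $\mathbb E_\alpha Z\ge7/8$ by (8), and $\mathbb E_\beta Z=O(h/n)$. Hence $h=\Omega(\ln n)$. Take $n=\lfloor r^{1/4}\rfloor$. ∎

## 7. Properties of the common prior

### 7.1 Sufficient conditions

**Lemma 7.1.** *Independent priors with full support on $[0,1]^m$ satisfy (P1) and (P2). Smooth priors satisfy (P1)–(P3).*

*Proof.* In both cases every open box has positive probability, which gives (P2). For $i\notin S$, the conditional mean $\mathbb E[\mu_i\mid\mu_S]$ is bounded below by a positive constant. With positive probability, all means in $S$ lie below that constant. This gives (P1). For smooth priors the conditional laws have no atoms, which gives (P3). ∎

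The reduction of MSS uses two conditions. The first says that, with positive probability, arm $i$ has the strictly largest posterior mean given samples of the arms $j<i$. Applied to the first arm outside $S$, it shows that $S$ is not a trap, so (P1) holds.

The second says that each arm is posterior-best by a fixed margin, with a fixed probability, given arbitrarily many samples of all arms. Passing to the limit gives (P2).

MSS derive the second condition from the first, but for $m\ge3$ it is a separate assumption. To see this, let $\mu_1=0.6$ with probability $0.99$, and $\mu_1=0.1$ otherwise. Independently, let $(\mu_2,\mu_3)=(0.9,0.1)$ with probability $0.55$, and $(0.1,0.9)$ otherwise. The first condition holds, yet arm 1 is never best.

### 7.2 Priors under which some arm is never best

Theorem 5.2 fails without (P2). Take Bernoulli rewards and a small $\rho>0$. Let $\mu$ equal $\alpha=(0.9,0.1,0.6)$ with probability $1-\rho$, and $\beta=(0.1,0.9,0.6)$ otherwise.

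This prior has no trap. Arm 1 escapes $\{3\}$. Arm 3 escapes $\{1,2\}$, because any mixture of these two arms has mean at most $1/2$ in one of the states. Every other proper set reveals the state and omits an arm that can be best.

Constraint (1) with $i=3$ and $j=1$ gives
$$0.5\,\rho\ \mathbb E_\beta N_3(T)\ge0.3\,(1-\rho)\ \mathbb E_\alpha N_3(T).$$
An algorithm with logarithmic regret on every instance has $\mathbb E_\alpha N_3(T)=\Omega(\ln T)$ [Lai and Robbins, 1985]. If it is BIC, its regret on $\beta$ is therefore $\Omega(\rho^{-1}\ln T)$ for large $T$. UCB1 has regret $O(\ln T)$ there, with an absolute constant.

A constant-factor reduction in Bayesian regret, however, needs only (P1).

**Theorem 7.2.** *Assume (P1). There is $c_{\mathcal P}$ such that, for every $\mathcal A$, some BIC algorithm has Bayesian regret at most $c_{\mathcal P}(1+R^{\mathcal A}_{\mathcal P}(T))$ for all $T$.*

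*Proof.* Begin with $n$ copies of the algorithm from Theorem 4.1(a) with $k=1$, and let $\mathcal F_n$ be their history. Put $X^i=(\mu_i-\mu_j)_{j\le m}$, and let $f_i$ count the pulls of arm $i$ in the first copy. Then $1\le f_i\le T_0$, and $\mathbb E[f_iX^i]\ge0$ coordinatewise by (1).

Let $V_i$ be the smallest linear space that contains $X^i$ almost surely. The vectors $\mathbb E[\psi X^i]$, for bounded $\mathcal F_n$-measurable $\psi$, form subspaces of $V_i$ that increase with $n$. If $q$ is orthogonal to all of them, then $q\cdot X^i=0$ almost surely, by martingale convergence. So we can fix $n$ such that these subspaces equal $V_i$ for all $i$.

Suppose $v\in V_i$ has all coordinates at least $-\rho$, where $\rho\ge0$. Hoffman's [1952] bound says that the distance to a nonempty polyhedron is at most a constant times the largest constraint violation. It gives a nonnegative $v'\in V_i$ with $\|v'-v\|=O_{\mathcal P}(\rho)$.

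Choose $\psi$ with $\mathbb E[\psi X^i]=v'-v$ and $\|\psi\|_\infty=O_{\mathcal P}(\rho)$. Then $\phi=\psi+\|\psi\|_\infty f_i$ satisfies, for a constant $B$ depending only on the prior,
$$0\le\phi\le B\rho,\qquad v+\mathbb E[\phi X^i]\ge0. \tag{11}$$

Now divide time into blocks of $L=\lceil mB\rceil+1$ rounds. In block $r$, one uniformly random round plays the $r$-th action $a_r$ of $\mathcal A$, which is shown only the rewards of its own actions. Let $\rho_r=\mathbb E\Delta_{a_r}$. Obtain $\phi_i$ from (11) with $v=v^i:=\mathbb E[X^i\mathbf 1\{a_r=i\}]$ and $\rho=\rho_r$.

Every other round of the block recommends each arm $i$ with probability $\phi_i/(L-1)$. With the remaining probability, it recommends the posterior-best arm given the history before the block.

In each round, the first two branches contribute $(v^i+\mathbb E[\phi_iX^i])/L\ge0$ to the constraints (1) for arm $i$. The third branch also contributes a nonnegative vector. So the algorithm is BIC.

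The posterior-best arm has expected regret at most $\rho_r$. Hence each round of the block has expected regret at most $(1+mB)\rho_r/L+\rho_r\le2\rho_r$. The total is at most $nT_0+2L\,R^{\mathcal A}_{\mathcal P}(T)$. ∎

## 8. Conclusions and open questions

When all arms can be explored and each can be best, incentive-compatibility leaves the leading term of any algorithm's regret unchanged. The worst-case overhead has order $\sqrt R$, or order $\ln R$ under (P3). For good algorithms with Bernoulli rewards, it is constant under (P3).

Three questions remain open. First, our lower bounds concern ex-post regret, and we do not know whether Theorem 5.3(b) extends from smooth priors to all priors satisfying (P1)–(P3). Second, our constants are polynomial in $1/g$, and we have not determined the best dependence on $g$. Third, the reduction of MSS also covers unbounded rewards and contextual bandits, which we have not treated. With contexts, a stored sample can answer only a request that has the same context, so a new idea seems to be needed.
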